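\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title[Fourier eigenfunctions from a double integral]
{Fourier eigenfunctions with specified zeros from a double integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Feigenbaum, Grabner, and Hardin on
  radial Fourier eigenfunctions with one prescribed simple zero followed by
  double zeros at the square roots of even integers. Both eigenvalues are
  obtained from one explicit double integral. The same integral shows that the
  simple zero is the last sign change.
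\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The linear programming method of Cohn and Elkies \cite{CE} bounds the density
of sphere packings in $\mathbb{R}^d$ by means of a function which satisfies,
together with its Fourier transform, certain sign conditions. If the bound is
to be attained by a lattice, the function has to vanish at all non-zero lattice
vectors. Such functions were found by Viazovska \cite{V} for $d=8$ and by Cohn,
Kumar, Miller, Radchenko, and Viazovska \cite{CKMRV} for $d=24$. They are built
from radial eigenfunctions of the Fourier transform with double zeros at the
radii $\sqrt{2m}$ for all large integers $m$. An eigenfunction of the same kind
allowed Cohn and Gon\c{c}alves \cite{CG} to determine the optimal constant
$A_+(12)$ in the uncertainty principle of Bourgain, Clozel, and Kahane
\cite{BCK}.

Rolen and Wagner \cite{RW} extended the construction to dimensions divisible by
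$8$. Feigenbaum, Grabner, and Hardin \cite{FGH} treated all dimensions
divisible by $4$, with the following result.

\begin{theorem}[Theorems~3.2 and~4.4 in \cite{FGH}]\label{thm-FGH}
  Let $d$ be a positive multiple of $4$, and put
  $n_+=\lfloor\frac{d+4}{16}\rfloor+1$ and $n_-=\lfloor\frac d{16}\rfloor+1$.
  There are radial Schwartz functions $F_\pm:\mathbb{R}^d\to\mathbb{R}$ with
  $\widehat F_\pm=\pm(-1)^{\frac d4}F_\pm$ and
  \begin{align*}
    &F_\pm(\sqrt{2n_\pm})=0,\qquad F_\pm'(\sqrt{2n_\pm})\neq0,\\
    &F_\pm(\sqrt{2m})=F_\pm'(\sqrt{2m})=0\quad\text{for all integers }m>n_\pm.
  \end{align*}
\end{theorem}

Their theorem also asserts that $\sqrt{2n_+}$ is the last sign change of $F_+$,
provided that certain quasimodular forms have positive Fourier coefficients.
This hypothesis was verified by computer for $d\leq312$.

The proof in \cite{FGH} uses quasimodular forms of depth $2$ for one eigenvalue,
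and forms for $\Gamma(2)$ together with $\log\lambda$ for the other. The forms
are produced by dimension counts, separately for the residue classes of $d$
modulo $24$. That the first zero is simple is then deduced from third order
modular differential equations and four recurrences. More recently Lee
\cite{Lee} proved that the forms are positive on the imaginary axis, and
obtained $A_+(d)\leq\sqrt{2\lfloor d/16\rfloor+2}$ for $4\mid d$. His argument
starts from the forms of \cite{FGH} and adds further recurrences and
hypergeometric identities for extremal quasimodular forms.

In this paper all of these forms are replaced by the single function
\begin{equation*}
  K(w)=\int_0^1\!\!\int_0^1\sqrt{P_w(u)}\sqrt{P_w(v)}\,
  (3u+3v-2-2w)^\kappa\,|u-v|^\alpha\,du\,dv
\end{equation*}
evaluated at $w=\lambda(z)$, where $P_w(u)=u(1-u)(u-w)$. Here
$\kappa\in\{0,1\}$ selects the eigenvalue $(-1)^\kappa$, and $\alpha$ is
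adjusted to the dimension. The required functional equations follow from affine
substitutions and from cutting the square at $u=w$ and $v=w$. The first zero is
simple because $K(0)>0$, and it is the last sign change because $K(w)>0$ for
$w<0$. In this way we prove Theorem~\ref{thm-FGH} and, unconditionally and for
both signs, the statement on the last sign change. The proof uses no result of
\cite{FGH} or \cite{Lee}, and it also works in dimensions not divisible by $4$.

Several ingredients have been used before. The passage from functional
equations to eigenfunctions is Viazovska's contour argument \cite{V}, which is
put in general form in \cite[Section~2]{FGH}. For $\kappa=1$ the functional
equations of $K(w)/(w(1-w))^2$ are those which Maz\'a\v{c} and Paulos
\cite{MP1,MP2} met in the conformal bootstrap and solved by ${}_3F_2$-series;
they also shifted solutions by rational prefactors, as we do. Hartman,
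Maz\'a\v{c}, and Rastelli \cite{HMR} transported such solutions by $\lambda$ to
Fourier eigenfunctions in arbitrary dimension (with zeros at
$\|\bx\|^2=\frac d8+1,\frac d8+3,\ldots$ for the eigenvalue $-1$), and recovered
the functions of \cite{V,CKMRV}. Finally, $K$ is an integral of the type studied
by Dotsenko and Fateev \cite{DF}. Our choice was suggested by the observation of
Mathur, Mukhi, and Sen \cite{MMS} (see also \cite{MPS}) that such integrals solve
third order modular differential equations. We have not found them applied to
Fourier eigenfunctions.

The paper is arranged as follows. Section~\ref{sec:laplace} contains the contour
argument in the form we need.

In Section~\ref{sec:kernel} we establish the properties of $K$ and prove the
main result, Theorem~\ref{thm-main}, which contains Theorem~\ref{thm-FGH}.

In Section~\ref{sec:examples} we evaluate $K$ in dimensions $8$, $12$, and $24$.

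Appendix~\ref{sec:theta} lists the classical facts on theta functions and on
$\lambda$ which enter the proof.

\subsection*{Notation}
We write $\mathbb{H}$ for the upper half-plane and take principal branches of
all powers. The Fourier transform is
$\widehat f(\mathbf{y})=\int_{\mathbb{R}^d}f(\bx)
e^{-2\pi i\langle\bx,\mathbf{y}\rangle}\,d\bx$, so that for $z\in\mathbb{H}$
\begin{equation}\label{eq:gauss}
  f(\bx)=e^{\pi iz\|\bx\|^2}\quad\Longrightarrow\quad
  \widehat f(\bx)=(z/i)^{-\frac d2}e^{\pi i(-1/z)\|\bx\|^2}.
\end{equation}
A radial function is also regarded as a function of the radius. We set
\begin{equation*}
  D_\pm=\{z\in\mathbb{H}\mid 0\leq\pm\Re z\leq1,\ |z|\geq1\}
\end{equation*}
and let $\gamma_\pm\subset D_\pm$ be the arc of the unit circle running from
$\pm1$ to $i$.

\section{From Laplace transforms to eigenfunctions}\label{sec:laplace}
This section gives sufficient conditions for a Laplace transform, multiplied by
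$\sin^2(\frac\pi2s)$, to define an eigenfunction with the desired zeros. Only
functions on the two triangles $D_\pm$ are involved, and only the leading term
at $i\infty$ has to be known.

\begin{proposition}\label{prop-contour}
  Let $d$ and $n$ be positive integers, $\varepsilon\in\{-1,1\}$, and $c>0$.
  Let $\chi_\pm:D_\pm\to\mathbb{C}$ be continuous, and holomorphic in the
  interior. Suppose that for some $\psi:(0,\infty)\to(0,\infty)$
  \begin{align}
    \chi_\pm(\pm1+it)&=\psi(t)&&(t>0),\label{eq:side}\\
    \chi_+(-1/z)&=-\varepsilon(z/i)^{2-\frac d2}\chi_-(z)
    &&(z\in\gamma_-),\label{eq:arc}\\
    \chi_+(it)+\chi_-(it)&=2\psi(t)-2\varepsilon t^{\frac d2-2}\psi(1/t)
    &&(t\geq1),\label{eq:middle}\\
    \chi_\pm(z)&\sim ce^{-2\pi inz}&&(\Im z\to\infty),\label{eq:infty}\\
    \chi_\pm(z)&=\mathcal{O}\bigl((\Im z)^N\bigr)\quad\text{for every }N
    &&(z\to\pm1).\label{eq:cusp}
  \end{align}
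  Then there is a radial Schwartz function $F:\mathbb{R}^d\to\mathbb{R}$ with
  $\widehat F=\varepsilon F$, $F(\sqrt{2n})=0$, $F'(\sqrt{2n})>0$, and
  \begin{equation}\label{eq:laplace}
    F(\sqrt s)=4\sin^2\left(\frac\pi2s\right)
    \int_0^\infty\psi(t)e^{-\pi st}\,dt\qquad(s>2n).
  \end{equation}
\end{proposition}
\begin{proof}
  Put
  \begin{equation*}
    G(\bx)=2\int_0^1\psi(t)e^{-\pi t\|\bx\|^2}\,dt
    +i\int_{\gamma_+}\chi_+(z)e^{\pi iz\|\bx\|^2}\,dz.
  \end{equation*}
  For $z\in\mathbb{H}$ with $|z|\leq1$, each Schwartz seminorm of
  $e^{\pi iz\|\bx\|^2}$ is bounded by a constant times a power of $1/\Im z$. By
  \eqref{eq:side} and \eqref{eq:cusp} both integrals converge in every
  seminorm, so $G$ is a radial Schwartz function. We apply \eqref{eq:gauss}
  under the integrals, substitute $t\mapsto1/t$ and $z\mapsto-1/z$, and use
  \eqref{eq:arc}. Since $d(-1/z)=-(z/i)^{-2}dz$, the result is
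  \begin{equation*}
    \widehat G(\bx)=2\int_1^\infty t^{\frac d2-2}\psi(1/t)e^{-\pi t\|\bx\|^2}\,dt
    +\varepsilon i\int_{\gamma_-}\chi_-(z)e^{\pi iz\|\bx\|^2}\,dz.
  \end{equation*}
  The function $F=G+\varepsilon\widehat G$ satisfies $\widehat F=\varepsilon F$.
  It equals $U(\|\bx\|^2)$, where
  \begin{equation}\label{eq:U}
    \begin{split}
      U(s)&=2\int_0^1\psi(t)e^{-\pi st}\,dt
      +2\varepsilon\int_1^\infty t^{\frac d2-2}\psi(1/t)e^{-\pi st}\,dt\\
      &\quad+i\int_{\gamma_+}\chi_+(z)e^{\pi isz}\,dz
      +i\int_{\gamma_-}\chi_-(z)e^{\pi isz}\,dz
    \end{split}
  \end{equation}
  is holomorphic for $\Re s>0$.

  Now let $s>2n$, and denote the integral in \eqref{eq:laplace} by $L(s)$. By
  \eqref{eq:infty} and \eqref{eq:cusp} we may apply Cauchy's theorem to
  $\chi_\pm(z)e^{\pi isz}$ on $D_\pm$. In view of \eqref{eq:side} this gives
  \begin{equation*}
    i\int_{\gamma_\pm}\chi_\pm(z)e^{\pi isz}\,dz
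    =-e^{\pm\pi is}L(s)+\int_1^\infty\chi_\pm(it)e^{-\pi st}\,dt.
  \end{equation*}
  Inserting this in \eqref{eq:U} and using \eqref{eq:middle}, we find
  $U(s)=(2-e^{\pi is}-e^{-\pi is})L(s)$, which is \eqref{eq:laplace}. In
  particular $U$ is real on $(2n,\infty)$, hence on $(0,\infty)$, and $F$ is
  real valued.

  Finally, $\psi(t)\sim ce^{2\pi nt}$ as $t\to\infty$ by \eqref{eq:side} and
  \eqref{eq:infty}. Therefore $(s-2n)L(s)\to c/\pi$ as $s\downarrow2n$, so that
  $U(2n)=0$ and $U'(2n)=\pi c>0$.
\end{proof}

\section{The eigenfunctions for both eigenvalues}\label{sec:kernel}
We now produce functions $\chi_\pm$ and $\psi$ for
Proposition~\ref{prop-contour}. The double integral is studied first, without
any reference to modular forms. It is then composed with $\lambda$.

Fix positive integers $d$ and $n$, and $\kappa\in\{0,1\}$, such that
\begin{equation}\label{eq:hyp}
  d+4\kappa<16n,\qquad\text{and}\qquad d+4\kappa\leq12\quad\text{if }n=1.
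\end{equation}
We set
\begin{equation*}
  \varepsilon=(-1)^\kappa,\qquad\alpha=6n-4-\kappa-\frac d4,\qquad
  p=\alpha+5+\kappa=6n+1-\frac d4.
\end{equation*}
Then $\alpha\geq-1$ if $n=1$, and $\alpha>2n-4\geq0$ otherwise.

\subsection{The double integral}
For $\alpha>-1$ let $\mu$ be the measure $|u-v|^\alpha\,du\,dv$ on
$\mathbb{R}^2$. For $\alpha=-1$ let $\mu$ be the measure on the diagonal given
by $\iint h\,d\mu=\int h(u,u)\,du$. In both cases $\mu$ is finite on $[0,1]^2$,
and the substitution $(u,v)=(au'+b,av'+b)$ multiplies $d\mu$ by
$|a|^{\alpha+2}$. With
\begin{equation*}
  P_w(u)=u(1-u)(u-w),\qquad\ell_w(u,v)=3u+3v-2-2w
\end{equation*}
we define
\begin{align*}
  K(w)&=\iint_{[0,1]^2}\sqrt{P_w(u)}\sqrt{P_w(v)}\,\ell_w(u,v)^\kappa\,d\mu
  &&(w\in\mathbb{C}\setminus\mathbb{R}),\\
  A(w)&=\iint_{[w,1]^2}\sqrt{P_w(u)P_w(v)}\,\ell_w(u,v)^\kappa\,d\mu
  &&(0<w<1).
\end{align*}
The function $K$ is holomorphic in the half-plane $\pm\Im w>0$, and extends to a
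continuous function $K_\pm$ on $\pm\Im w\geq0$. For real $w$ the product of the
two square roots in $K_\pm(w)$ is
\begin{equation}\label{eq:phases}
  \sqrt{|P_w(u)P_w(v)|}\times
  \begin{cases}
    1&\text{if }u,v\geq w,\\
    -1&\text{if }u,v\leq w,\\
    \mp i&\text{otherwise.}
  \end{cases}
\end{equation}
Thus $K_+$ and $K_-$ agree on $(-\infty,0]$, where we again write $K$. Estimating
the integrand trivially gives
\begin{equation}\label{eq:K-growth}
  K_\pm(w)=\mathcal{O}(|w|^{1+\kappa})\qquad(|w|\to\infty).
\end{equation}

\begin{lemma}\label{lem-K}
  We have
  \begin{align}
    K_+(1-w)&=-\varepsilon K_-(w)&&(\Im w\leq0),\label{eq:K-refl}\\
    K_+(w)+K_-(w)&=2A(w)-2\varepsilon A(1-w)&&(0<w<1),\label{eq:K-cut}\\
    A(w)&=(1-w)^pK\left(\frac w{w-1}\right)&&(0<w<1),\label{eq:K-scale}\\
    K(w)&>0&&(w\leq0).\label{eq:K-pos}
  \end{align}
\end{lemma}
\begin{proof}
  The reflection $(u,v)\mapsto(1-u,1-v)$ preserves $\mu$, and
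  \begin{equation}\label{eq:reflection}
    P_{1-w}(1-u)=-P_w(u),\qquad\ell_{1-w}(1-u,1-v)=-\ell_w(u,v).
  \end{equation}
  If $\Im w<0$, then $\sqrt{-P_w(u)}=-i\sqrt{P_w(u)}$ for all $u\in[0,1]$. This
  gives \eqref{eq:K-refl} for $\Im w<0$, and for real $w$ by continuity.

  Let $0<w<1$. By \eqref{eq:phases} the two rectangles on which $w$ lies between
  $u$ and $v$ cancel in $K_+(w)+K_-(w)$. The square $[w,1]^2$ contributes
  $2A(w)$. The square $[0,w]^2$ is reflected onto $[1-w,1]^2$, and by
  \eqref{eq:phases} and \eqref{eq:reflection} it contributes
  $-2\varepsilon A(1-w)$. This is \eqref{eq:K-cut}.

  In $A(w)$ we substitute $u=w+(1-w)u'$ and $v=w+(1-w)v'$. With $w'=w/(w-1)<0$
  we have
  \begin{equation*}
    P_w(u)=(1-w)^3P_{w'}(u'),\qquad\ell_w(u,v)=(1-w)\ell_{w'}(u',v').
  \end{equation*}
  The total power of $1-w$ is $3+\kappa+(\alpha+2)=p$, which proves
  \eqref{eq:K-scale}.

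  For $w\leq0$ we write $K(w)=\iint h\,\ell_w^\kappa\,d\nu$, where
  $h(u,v)=\sqrt{(u-w)(v-w)}$ and $d\nu=\sqrt{u(1-u)v(1-v)}\,d\mu$ on $[0,1]^2$.
  This is positive if $\kappa=0$. If $\kappa=1$, then
  $\ell_w=(1-2w)+3(u+v-1)$, and the first summand gives a positive integral.
  The second gives a non-negative one. Indeed, $\nu$ is invariant under the
  reflection, so
  \begin{equation*}
    2\iint(u+v-1)h\,d\nu=\iint(u+v-1)\bigl(h(u,v)-h(1-u,1-v)\bigr)\,d\nu,
  \end{equation*}
  and the last integrand is non-negative because
  \begin{equation*}
    h(u,v)^2-h(1-u,1-v)^2=(1-2w)(u+v-1).\qedhere
  \end{equation*}
\end{proof}

\subsection{The choice of $\chi_\pm$ and $\psi$}
With $\theta_{00}$ and $\lambda$ as in Appendix~\ref{sec:theta} we put
\begin{equation*}
  \rho(z)=\frac{\theta_{00}(z)^{4-d}}{\bigl(\lambda(z)(1-\lambda(z))\bigr)^{2n}}.
\end{equation*}
This function is holomorphic on $\mathbb{H}$ and positive on the imaginary axis.
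Since $\lambda$ maps the interior of $D_\pm$ into the half-plane $\pm\Im w>0$,
we may define
\begin{equation}\label{eq:chi}
  \chi_\pm(z)=\rho(z)K_\pm(\lambda(z))\quad(z\in D_\pm),\qquad
  \psi(t)=\rho(it)A(\lambda(it))\quad(t>0).
\end{equation}

\begin{proposition}\label{prop-check}
  The functions \eqref{eq:chi} satisfy the hypotheses of
  Proposition~\ref{prop-contour} with $c=256^{-n}K(0)$.
\end{proposition}
\begin{proof}
  Clearly $\chi_\pm$ is continuous on $D_\pm$ and holomorphic in the interior.
  The positivity of $\psi$ and $c$ follows from \eqref{eq:K-scale} and
  \eqref{eq:K-pos}.

  Let $w=\lambda(it)\in(0,1)$. By \eqref{eq:theta} and \eqref{eq:lambda-def} we
  have $\theta_{00}(\pm1+it)=(1-w)^{1/4}\theta_{00}(it)$, and
  $\lambda(\pm1+it)=w/(w-1)$ by \eqref{eq:lambda}. Hence
  \begin{equation*}
    \rho(\pm1+it)=(1-w)^{1-\frac d4+6n}\rho(it)=(1-w)^p\rho(it),
  \end{equation*}
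  and \eqref{eq:K-scale} becomes \eqref{eq:side}. Similarly,
  $\lambda(-1/z)=1-\lambda(z)$ and $\rho(-1/z)=(z/i)^{2-\frac d2}\rho(z)$. Thus
  \eqref{eq:K-refl} becomes \eqref{eq:arc}. Moreover
  $t^{\frac d2-2}\psi(1/t)=\rho(it)A(1-w)$, so \eqref{eq:K-cut} becomes
  \eqref{eq:middle}.

  The relation \eqref{eq:infty} follows from \eqref{eq:asymp} and the continuity
  of $K_\pm$ at $0$.

  For \eqref{eq:cusp} write $z=\pm1-1/\tau$ and $y=\Im\tau$. If $z\to\pm1$ in
  $D_\pm$, then $|\Re\tau|\leq\frac12$, $y\to\infty$, and $\Im z\sim1/y$. By
  \eqref{eq:theta} and \eqref{eq:lambda},
  \begin{equation*}
    \theta_{00}(z)=(\tau/i)^{1/2}\theta_{10}(\tau),\qquad
    \lambda(z)=1-1/\lambda(\tau).
  \end{equation*}
  So $|\theta_{00}(z)|\sim2y^{1/2}e^{-\pi y/4}$ and
  $|\lambda(z)|\sim e^{\pi y}/16$ by \eqref{eq:asymp}. Together with
  \eqref{eq:K-growth} this yields
  \begin{equation*}
    \chi_\pm(z)=\mathcal{O}\left(y^{2-\frac d2}
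      e^{-\frac\pi4(16n-d-4\kappa)y}\right),
  \end{equation*}
  which decays faster than any power of $1/y$ by \eqref{eq:hyp}.
\end{proof}

Combining the two propositions, we arrive at the main result.

\begin{theorem}\label{thm-main}
  Let $d$ and $n$ be positive integers and $\kappa\in\{0,1\}$, subject to
  \eqref{eq:hyp}. Then there is a radial Schwartz function
  $F:\mathbb{R}^d\to\mathbb{R}$ with $\widehat F=(-1)^\kappa F$ and the
  following properties:
  \begin{enumerate}
  \item $F(\sqrt{2n})=0$ and $F'(\sqrt{2n})>0$;
  \item $F$ has a zero of order exactly $2$ at $\sqrt{2m}$ for every integer
    $m>n$;
  \item $F(r)>0$ for all other $r>\sqrt{2n}$.
  \end{enumerate}
  In particular, Theorem~\ref{thm-FGH} holds, and for every $d$ divisible by $4$
  it holds with functions $F_\pm$ whose last sign change is at $\sqrt{2n_\pm}$.
\end{theorem}
\begin{proof}
  Propositions~\ref{prop-contour} and~\ref{prop-check} provide $F$ and~(1). The
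  integral in \eqref{eq:laplace} is analytic and positive for $s>2n$, which
  gives~(2) and~(3).

  Now let $4\mid d$ and $n=\lfloor\frac{d+4\kappa}{16}\rfloor+1$. Then
  \eqref{eq:hyp} holds, since a multiple of $4$ below $16$ is at most $12$. If
  $d\equiv4\pmod8$, then $\kappa=1$ gives $F_+$ with $n=n_+$, and $\kappa=0$
  gives $F_-$ with $n=n_-$. If $8\mid d$, then $n=n_+=n_-$ for both values of
  $\kappa$, and $\kappa=0$ gives $F_+$ while $\kappa=1$ gives $F_-$.
\end{proof}

\begin{remark}
  For arbitrary $d$ the choice $n=\lfloor\frac{d+4\kappa}{16}\rfloor+1$ is
  allowed except in the six cases with $d+4\kappa\in\{13,14,15\}$. There one can
  take $n=2$.
\end{remark}

\begin{remark}
  The conjecture of \cite{FGH} on Fourier coefficients is bypassed here, not
  proved. We also make no claim about the sign of $F(\mathbf{0})$, which is
  needed in addition for bounds on the uncertainty constants as in \cite{Lee}.
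  The proof does not require identifying $\psi$ with the forms of \cite{FGH},
  and we do so only in the examples below.
\end{remark}

\section{Examples in small dimensions}\label{sec:examples}
In the dimensions of \cite{V,CG,CKMRV} the integral $K$ can be evaluated by
hand. This is not needed for the proof, but it gives a check on the
construction. By \eqref{eq:K-scale} and \eqref{eq:lambda-def},
\begin{equation*}
  \psi(t)=\frac{\theta_{01}^{4p}\,K(-\theta_{10}^4/\theta_{01}^4)}{(256\Delta)^n},
\end{equation*}
where $\Delta=2^{-8}(\theta_{00}\theta_{01}\theta_{10})^8$ is the modular
discriminant and all forms are evaluated at $it$. Below, $w\leq0$.

\subsection*{Dimension $8$}
For $\kappa=1$ and $n=1$ we have $\alpha=-1$, $p=5$, and
\begin{equation*}
  K(w)=\int_0^1P_w(u)(6u-2-2w)\,du=\frac{2-5w+5w^2}{15}.
\end{equation*}
So $\psi$ is a multiple of
$\theta_{01}^{12}(2\theta_{01}^8+5\theta_{01}^4\theta_{10}^4+5\theta_{10}^8)/\Delta$,
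the form behind the $-1$ eigenfunction in \cite{V}. For $\kappa=0$ we have
$\alpha=0$, and $K$ is the square of the elliptic integral
$\int_0^1\sqrt{P_w(u)}\,du$.

\subsection*{Dimension $12$}
For $\kappa=0$ and $n=1$ we have $\alpha=-1$, $p=4$, and
\begin{equation*}
  K(w)=\int_0^1P_w(u)\,du=\frac{1-2w}{12}.
\end{equation*}
This gives the form $\theta_{01}^{12}(\theta_{01}^4+2\theta_{10}^4)/\Delta$ used
in \cite{CG}.

\subsection*{Dimension $24$}
For $\kappa=1$ and $n=2$ we have $\alpha=1$ and $p=7$. Since
$(v-u)\ell_w(u,v)=P_w'(u)-P_w'(v)$, one integration can be carried out on the
triangle $u<v$, and
\begin{equation*}
  K(w)=\frac83\int_0^1P_w(u)^2\,du=\frac4{315}(2-7w+7w^2).
\end{equation*}
We obtain
$\theta_{01}^{20}(2\theta_{01}^8+7\theta_{01}^4\theta_{10}^4+7\theta_{10}^8)/\Delta^2$,
the form behind the $-1$ eigenfunction in \cite{CKMRV}.

\appendix
\section{Facts on theta functions and $\lambda$}\label{sec:theta}
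The material in this appendix is classical; see \cite[Chapter~XXI]{WW} and
\cite[Chapter~7]{A}. The functions
\begin{gather*}
  \theta_{00}(z)=\sum_{k\in\mathbb{Z}}e^{\pi ik^2z},\qquad
  \theta_{01}(z)=\sum_{k\in\mathbb{Z}}(-1)^ke^{\pi ik^2z},\\
  \theta_{10}(z)=\sum_{k\in\mathbb{Z}}e^{\pi i(k+\frac12)^2z}
\end{gather*}
are holomorphic and without zeros on $\mathbb{H}$, and positive on the imaginary
axis. They satisfy
\begin{equation}\label{eq:theta}
  \begin{gathered}
    \theta_{00}(z\pm1)=\theta_{01}(z),\qquad
    \theta_{00}(-1/z)=(z/i)^{1/2}\theta_{00}(z),\\
    \theta_{01}(-1/z)=(z/i)^{1/2}\theta_{10}(z).
  \end{gathered}
\end{equation}
The function
\begin{equation}\label{eq:lambda-def}
  \lambda=\frac{\theta_{10}^4}{\theta_{00}^4}=1-\frac{\theta_{01}^4}{\theta_{00}^4}
\end{equation}
therefore omits the values $0$ and $1$, and maps the imaginary axis into
$(0,1)$. It transforms by
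\begin{equation}\label{eq:lambda}
  \lambda(z\pm1)=\frac{\lambda(z)}{\lambda(z)-1},\qquad
  \lambda(-1/z)=1-\lambda(z).
\end{equation}
As $\Im z\to\infty$ we have, uniformly in $\Re z$,
\begin{equation}\label{eq:asymp}
  \theta_{00}(z)\to1,\qquad\theta_{10}(z)\sim2e^{\pi iz/4},\qquad
  \lambda(z)\sim16e^{\pi iz}.
\end{equation}
Finally, $\lambda$ maps the triangle
$\{z\in\mathbb{H}\mid0<\Re z<1,\ |z-\frac12|>\frac12\}$ conformally onto
$\mathbb{H}$. This triangle contains the interior of $D_+$, and
$\lambda(-\bar z)=\overline{\lambda(z)}$. Hence $\pm\Im\lambda>0$ in the interior
of $D_\pm$.

\begin{thebibliography}{99}

\bibitem{A}
L.~V. Ahlfors, \emph{Complex analysis}, 3rd ed., McGraw-Hill, 1979.

\bibitem{BCK}
J.~Bourgain, L.~Clozel, and J.-P. Kahane, \emph{Principe d'Heisenberg et
fonctions positives}, Ann. Inst. Fourier \textbf{60} (2010), 1215--1232.

\bibitem{CE}
H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings I}, Ann. of
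Math. \textbf{157} (2003), 689--714.

\bibitem{CG}
H.~Cohn and F.~Gon\c{c}alves, \emph{An optimal uncertainty principle in twelve
dimensions via modular forms}, Invent. Math. \textbf{217} (2019), 799--831.

\bibitem{CKMRV}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska, \emph{The
sphere packing problem in dimension 24}, Ann. of Math. \textbf{185} (2017),
1017--1033.

\bibitem{DF}
Vl.~S. Dotsenko and V.~A. Fateev, \emph{Conformal algebra and multipoint
correlation functions in 2D statistical models}, Nuclear Phys. B \textbf{240}
(1984), 312--348.

\bibitem{FGH}
A.~S. Feigenbaum, P.~J. Grabner, and D.~P. Hardin, \emph{Eigenfunctions of the
Fourier transform with specified zeros}, Math. Proc. Cambridge Philos. Soc.
\textbf{171} (2021), 329--367; arXiv:1907.08558.

\bibitem{HMR}
T.~Hartman, D.~Maz\'a\v{c}, and L.~Rastelli, \emph{Sphere packing and quantum
gravity}, arXiv:1905.01319.

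\bibitem{Lee}
S.~Lee, \emph{Positive quasimodular forms and the sign uncertainty principle},
arXiv:2608.15415.

\bibitem{MMS}
S.~D. Mathur, S.~Mukhi, and A.~Sen, \emph{Reconstruction of conformal field
theories from modular geometry on the torus}, Nuclear Phys. B \textbf{318}
(1989), 483--540.

\bibitem{MP1}
D.~Maz\'a\v{c} and M.~F. Paulos, \emph{The analytic functional bootstrap I: 1D
CFTs and 2D S-matrices}, arXiv:1803.10233.

\bibitem{MP2}
D.~Maz\'a\v{c} and M.~F. Paulos, \emph{The analytic functional bootstrap II:
natural bases for the crossing equation}, arXiv:1811.10646.

\bibitem{MPS}
S.~Mukhi, R.~Poddar, and P.~Singh, \emph{Contour integrals and the modular
$\mathcal{S}$-matrix}, arXiv:1912.04298.

\bibitem{RW}
L.~Rolen and I.~Wagner, \emph{A note on Schwartz functions and modular forms},
arXiv:1903.05737.

\bibitem{V}
M.~Viazovska, \emph{The sphere packing problem in dimension 8}, Ann. of Math.
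\textbf{185} (2017), 991--1015.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
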